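\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Mean-Field Limit of the Lieb-Liniger Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rosenzweig's quantitative derivation of the
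one-dimensional cubic nonlinear Schr\"odinger equation (NLS) from the
Lieb-Liniger model, for both signs of the interaction. We apply Gronwall's
inequality to the distance between the one-particle density matrix and the NLS
state, rather than to a weighted count of excited particles. A single estimate
for the $\delta$-interaction then controls both the evolution and the energy,
and the potential is never regularized or decomposed. We recover the theorems
for $H^2$ data and for $L^2$ data with better bounds. For factorized $H^2$
data, the one-particle density matrix converges in trace norm at the rate $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The \emph{Lieb-Liniger (LL) model} \cite{LL} is a gas of $N$ bosons in one
dimension that interact only on contact. With mean-field coupling, its
Hamiltonian on the line is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_j+\frac{\kappa}{N}\sum_{1\le i<j\le N}\delta(x_i-x_j),
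\qquad \kappa\in\{\pm1\},
\end{equation}
understood as a quadratic form on $H^1(\R^N)$. Given a normalized initial state
$\Phi_{N,0}$, symmetric in its $N$ variables, we write
\[
\Phi_N(t)=e^{-itH_N}\Phi_{N,0},\qquad
\gamma_N^{(k)}(t)=\Tr_{k+1,\dots,N}\kb{\Phi_N(t)}{\Phi_N(t)}
\]
for the wave function and its \emph{reduced density matrices}. If nearly all
particles start in a state $\phi_0$, they should later be found in the state
$\phi(t)$ given by the \emph{cubic NLS}
\begin{equation}\label{eq:NLS}
(i\partial_t+\Delta)\phi=\kappa|\phi|^2\phi,\qquad \phi(0)=\phi_0,\qquad
\|\phi_0\|_{L^2}=1 .
\end{equation}
Put $p(t)=\kb{\phi(t)}{\phi(t)}$. The \emph{mean-field limit} is the assertion
that $\gamma_N^{(k)}(t)\to p(t)^{\otimes k}$ in trace norm as $N\to\infty$.

\subsection{Prior results}
Adami, Bardos, Golse, and Teta \cite{ABGT} studied \eqref{eq:H} through the
BBGKY hierarchy and identified the equations satisfied by limit points. Ammari
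and Breteaux \cite{AB} proved convergence using coherent states in Fock space.
Liard \cite{Liard} and Rouffort \cite{Rouffort} later treated general classes of
form-bounded interactions, with the $\delta$-potential among their examples.
These results are qualitative.

The first rate is due to Rosenzweig \cite{R}, whose proof is the simplest
quantitative one that we know. It follows the counting method of Pickl
\cite{Pickl} in the form developed for singular potentials by Knowles and Pickl
\cite{KP}. It regularizes $H_N$, mollifies the potential again on an
$N$-dependent scale, controls the error by H\"older continuity, and treats
states with few and with many excited particles separately. A second series of
estimates then bounds the kinetic energy of the excitations.

For less singular potentials, the rate $1/N$ is known. Chen, Lee, and Schlein
\cite{CLS}, building on Rodnianski and Schlein \cite{RS}, obtained it in Fock
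space. Mitrouskas, Petrat, and Pickl \cite{MPP} obtained it from a norm
approximation by Bogoliubov dynamics. These works assume an inequality
$V^2\le C(1-\Delta)$, which excludes $V=\delta$.

\subsection{Overview of main results}
Let $q=\id-p$, and let $q_j$ denote $q$ acting in the variable $x_j$. As in
\cite{KP,R}, the purity of the initial condensate is measured by
\begin{equation}\label{eq:beta}
\beta_N(\Phi,\phi)=\ip{\Phi}{(\cN/N)^{1/2}\Phi},\qquad \cN=\sum_{j=1}^Nq_j .
\end{equation}
The energy per particle and the NLS energy, both conserved, are
\[
E_N^\Phi=\frac1N\ip{\Phi_N}{H_N\Phi_N},\qquad
E^\phi=\|\phi'\|_{L^2}^2+\frac\kappa2\|\phi\|_{L^4}^4 .
\]
Throughout, $C$ is an absolute constant that may change from line to line.

\begin{thm}[$H^2$ data]\label{thm:H2}
Let $\kappa\in\{\pm1\}$ and $N\ge1$. Let $\phi_0\in H^2(\R)$ and
$\Phi_{N,0}\in H^1(\R^N)$ be normalized in $L^2$, with $\Phi_{N,0}$ symmetric.
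Set
\begin{equation}\label{eq:param}
\lambda=\|\phi_0\|_{H^2}^{1/2}\ge1,\qquad
\vep_N=(E_N^\Phi-E^\phi)_++\frac\lambda N .
\end{equation}
Then for all $t\in\R$ and $1\le k\le N$,
\begin{equation}\label{eq:maink}
\Tr\bigl|\gamma_N^{(k)}(t)-p(t)^{\otimes k}\bigr|
\le C\sqrt k\Bigl(\beta_N(\Phi_{N,0},\phi_0)+\frac{\lambda|t|}{\sqrt N}
+|t|(E_N^\Phi-E^\phi)_+\Bigr)^{1/2}e^{C\lambda|t|} .
\end{equation}
Moreover,
\begin{equation}\label{eq:main1}
\Tr\bigl|\gamma_N^{(1)}(t)-p(t)\bigr|
\le\Bigl(\Tr\bigl|\gamma_N^{(1)}(0)-p(0)\bigr|+C|t|\vep_N\Bigr)e^{C\lambda|t|}.
\end{equation}
\end{thm}

\begin{remark}
Since $1\le\|\phi_0\|_{H^1}$ and $1\le\lambda\le\|\phi_0\|_{H^2}^2$, the
right-hand side of \eqref{eq:maink} is at most
\[
C\sqrt k\Bigl(\beta_N(\Phi_{N,0},\phi_0)^{1/2}
+|t|^{1/2}\Bigl(\frac{\|\phi_0\|_{H^2}}{N^{1/4}}
+\|\phi_0\|_{H^1}|E_N^\Phi-E^\phi|^{1/2}\Bigr)\Bigr)e^{C\|\phi_0\|_{H^2}^2|t|}.
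\]
This is the bound of \cite[Theorem 1.1]{R}, under the same hypotheses, with its
term $\|\phi_0\|_{H^1}N^{-1/6}$ removed. If $\Phi_{N,0}=\phi_0^{\otimes N}$,
then $\vep_N\le2\lambda/N$, and \eqref{eq:main1} gives the rate $1/N$.
\end{remark}

The second theorem concerns data of finite mass. Let $P_{\le M}$ be the
Littlewood-Paley projector, with symbol equal to $1$ for $|\xi|\le M$ and to $0$
for $|\xi|\ge2M$, and let $P_{>M}=\id-P_{\le M}$.

\begin{thm}[$L^2$ data]\label{thm:L2}
Let $\kappa\in\{\pm1\}$ and $\|\phi_0\|_{L^2}=1$. Let $M\ge1/2$ be such that
$P_{\le M}\phi_0\ne0$, and take $\Phi_{N,0}=\psi_0^{\otimes N}$, where
$\psi_0=P_{\le M}\phi_0/\|P_{\le M}\phi_0\|_{L^2}$. Then for all $t\in\R$ and
$1\le k\le N$,
\begin{equation}\label{eq:mainL2}
\Tr\bigl|\gamma_N^{(k)}(t)-p(t)^{\otimes k}\bigr|
\le C\sqrt k\Bigl(\Bigl(\frac{M|t|}{N}\Bigr)^{1/2}e^{CM|t|}
+\|P_{>M}\phi_0\|_{L^2}\,e^{C|t|}\Bigr).
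\end{equation}
\end{thm}

\begin{remark}
Take $N\ge2$ and $M=(\log N)^\eta$ with $0<\eta<1/4$. Since $M\ge1/2$ and
$|t|\le1+|t|^{5/2}$, the right-hand side of \eqref{eq:mainL2} is at most
\[
C\sqrt k\bigl(|t|^{1/2}MN^{-1/6}e^{CM^4|t|}
+\|P_{>M}\phi_0\|_{L^2}\,e^{C|t|^{5/2}}\bigr),
\]
which is the bound of \cite[Theorem 1.3]{R}. In fact, \eqref{eq:mainL2} gives
convergence whenever $M\to\infty$ and $M=o(\log N)$.
\end{remark}

\subsection{Road map of the proof}
Write $\gamma=\gamma_N^{(1)}$. Let $\alpha=\Tr(q\gamma)$ be the fraction of
excited particles, and let $K=\|\partial_1q_1\Phi_N\|^2$ be their contribution
to the kinetic energy per particle. To estimate a singular interaction one needs
$K$, which has to come from conservation of energy. But $E_N^\Phi-E^\phi$
contains the term $\Re\ip{q\phi''}{\gamma\phi}$, which can be as large as
$\sqrt\alpha$. An argument based on $\alpha$ therefore does not close. The
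functional $\beta_N$ used in \cite{KP,R} does control this term. However, its
time derivative contains the singular weight $(\cN/N)^{-1/2}$, and this weight
is the reason for the mollification and the splitting in \cite{R}.

We observe that the troublesome term is also controlled by the very quantity
that we want to estimate,
\[
D=\|\gamma-p\|_{\mathrm{op}}=\tfrac12\Tr|\gamma-p| .
\]
The evolution of $D$ involves no weight. It is driven by a remainder $R(J)$, the
difference between the true interaction and the mean-field one, tested against a
projection $J$. The same remainder with $J=\id$ appears in the energy. Apart
from constants depending on $\phi$, the proof consists of the three inequalities
\[
|R(J)|\lesssim\sqrt{DK}+D+N^{-1},\qquad
|\dot D|\lesssim\sup_J|R(J)|,\qquad
K\lesssim(E_N^\Phi-E^\phi)_++D+|R(\id)| ,
\]
the second of which we use in integrated form. The first follows from
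Cauchy-Schwarz, and the other two follow from exact identities. Together they
give $|\dot D|\lesssim D+\vep_N$. The functional $\beta_N$ is never
differentiated. It is used only at time zero, to put the result in the form
given in \cite{R}.

Several ingredients are borrowed. The projectors $p_j,q_j$, the insertion of a
counting weight and its inverse, and the use of energy to bound $K$ come from
\cite{Pickl,KP}, and were applied to the LL model in \cite{R}. The loss caused
by the off-diagonal term in the energy is discussed in \cite{MPP}, where it is
avoided by a parity argument. The identity $\Tr|\gamma-p|=2D$ is an observation
of Seiringer recorded in \cite{RS}. The passage from $H^2$ to $L^2$ data is that
of \cite{R}. What is new, as far as we know, is that the estimate closes on $D$
itself.

\subsection{Organization of the paper}
Section~\ref{sec:pre} defines the contact interaction and states the standard
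facts about the NLS that we use. Section~\ref{sec:D} proves the estimate for
$D$. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:H2} and~\ref{thm:L2}.

\section{Preliminaries}\label{sec:pre}
Inner products are linear in the second argument. The symbol $\|\cdot\|$ denotes
the $L^2$ norm of a function or the operator norm of an operator, and
$a\lesssim b$ means $a\le Cb$. If $A$ is an operator on $L^2(\R)$, then $A_j$ is
$A$ acting in $x_j$. We abbreviate $z=(x_3,\dots,x_N)$.

\subsection{Function spaces}
For $u\in H^1(\R)$, integrating $(|u|^2)'$ from $-\infty$ and from $+\infty$
gives
\begin{equation}\label{eq:sob}
\|u\|_\infty^2\le\|u\|\,\|u'\| .
\end{equation}
Let $N\ge2$ and $\Psi,\partial_2\Psi\in L^2(\R^N)$. Then $\Psi$ is continuous in
$x_2$ for almost every $(x_1,z)$, and we set $(T\Psi)(x,z)=\Psi(x,x,z)$. By
\eqref{eq:sob} in $x_2$ and Cauchy-Schwarz in $(x_1,z)$,
\begin{equation}\label{eq:trace}
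\|T\Psi\|^2\le\|\Psi\|\,\|\partial_2\Psi\| .
\end{equation}
No regularity in $x_1$ is required, so $TA_1\Psi$ is defined for every bounded
$A$. Bounded operators acting only in $z$ commute with $T$.

Define the restriction $T_{ij}$ to $\{x_i=x_j\}$ in the same way. By
\eqref{eq:trace} and the KLMN theorem \cite[Theorem X.17]{RSII}, the form
\[
\hh(\Psi,\Psi')=\sum_j\ip{\partial_j\Psi}{\partial_j\Psi'}
+\frac\kappa N\sum_{i<j}\ip{T_{ij}\Psi}{T_{ij}\Psi'}
\]
defines a semibounded self-adjoint operator $H_N$ on $L^2(\R^N)$, with form
domain $H^1(\R^N)$, that commutes with permutations. By the spectral theorem, a
symmetric datum in $H^1$ has a symmetric solution
$\Phi_N\in C(\R;H^1)\cap C^1(\R;H^{-1})$ with constant mass and energy, and
\begin{equation}\label{eq:weak}
\ip{\Psi}{i\partial_t\Phi_N}=\hh(\Psi,\Phi_N)\qquad
\text{for all }\Psi\in H^1(\R^N).
\end{equation}

\subsection{The 1D cubic NLS}
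We use the following classical facts about \eqref{eq:NLS} with unit mass.
\begin{enumerate}
\item[(a)] There is a unique solution
$\phi\in C(\R;L^2)\cap L^4_{\mathrm{loc}}(\R;L^\infty)$. It conserves mass, and
$\int_I\|\phi(t)\|_\infty^4\,dt\le C$ for every interval $I$ of length one
\cite{Tsutsumi,Cazenave}.
\item[(b)] If $\phi_0\in H^2$, then $\phi\in C(\R;H^2)\cap C^1(\R;L^2)$
\cite{Cazenave}. The solution conserves $E^\phi$ and the next energy of the NLS
hierarchy \cite{FT,KT},
\[
Q=\int_\R\Bigl(|\phi''|^2+3\kappa|\phi|^2|\phi'|^2
+\frac\kappa2\bigl((|\phi|^2)'\bigr)^2+\frac12|\phi|^6\Bigr)dx .
\]
\end{enumerate}
For two solutions $\phi,\psi$ of unit mass, Duhamel's formula and Gronwall's
inequality bound $\|\phi(t)-\psi(t)\|$ by
$\|\phi_0-\psi_0\|\exp\bigl(C\bigl|\int_0^t(\|\phi\|_\infty^2+\|\psi\|_\infty^2)\bigr|\bigr)$.
So (a) gives
\begin{equation}\label{eq:stab}
\|\phi(t)-\psi(t)\|\le Ce^{C|t|}\|\phi_0-\psi_0\| .
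\end{equation}
In case (b), put $y=\|\phi''\|$. Then $\|\phi\|_\infty^2\le\|\phi'\|\le y^{1/2}$,
and hence $|Q-y^2|\le5y^{3/2}+y/2\le y^2/2+C$. Conservation of $Q$ now yields
\begin{equation}\label{eq:unif}
\|\phi''(t)\|\lesssim\lambda^2,\qquad\|\phi(t)\|_\infty^2\lesssim\lambda
\qquad\text{for all }t\in\R .
\end{equation}

Still in case (b), consider the linear equation
\begin{equation}\label{eq:lin}
i\partial_tf=h(t)f,\qquad h(t)=-\Delta+\kappa|\phi(t)|^2 .
\end{equation}
Since $H^2$ is an algebra, Picard iteration gives a solution
$f\in C(\R;H^2)\cap C^1(\R;L^2)$ with any prescribed value in $H^2$ at any
prescribed time. Inner products of solutions are constant because $h(t)$ is
symmetric. Note that $\phi$ is itself a solution.

\section{The functional $D$}\label{sec:D}

\subsection{Projectors}
Let $\phi\in L^2(\R)$ and $\Phi\in L^2(\R^N)$ be normalized, with $\Phi$
symmetric, and let $\gamma$ be the one-particle density matrix of $\Phi$. As
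above,
\[
p=\kb\phi\phi,\qquad q=\id-p,\qquad\alpha=\|q_1\Phi\|^2,\qquad D=\|\gamma-p\| .
\]
The operator $\gamma-p$ has trace zero. It is nonnegative on $\phi^\perp$, so it
has at most one negative eigenvalue, which must balance the sum of the positive
ones. This proves the first of the relations
\begin{equation}\label{eq:D}
\Tr|\gamma-p|=2D,\qquad\alpha\le D,\qquad\|q\gamma\phi\|\le D .
\end{equation}
The other two follow from $\alpha=-\ip\phi{(\gamma-p)\phi}$ and
$q\gamma\phi=q(\gamma-p)\phi$. Also, if $O$ is bounded on $L^2(\R)$ and $i\ne j$,
then
\begin{equation}\label{eq:drop}
\bigl|\ip\Phi{O_ip_j\Phi}-\Tr(O\gamma)\bigr|
=\bigl|\ip{q_j\Phi}{O_iq_j\Phi}\bigr|\le\|O\|\,\alpha .
\end{equation}
We need one counting inequality, a variant of \cite[Lemma 3.9]{KP}.

\begin{lemma}\label{lem:count}
Let $I\subset\{1,\dots,N\}$ contain $1$, and set
\[
m_I=\frac1{|I|}\sum_{j\in I}q_j,\qquad
w_I=\frac1{|I|}\Bigl(1+\sum_{j\in I\setminus\{1\}}q_j\Bigr).
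\]
If $\Psi\in L^2(\R^N)$ is symmetric in the variables $(x_j)_{j\in I}$, then
\[
\|w_I^{-1/2}q_1\Psi\|\le\|\Psi\|,\qquad
\|w_I^{-1/4}q_1\Psi\|^2=\ip\Psi{m_I^{1/2}\Psi}.
\]
\end{lemma}

\begin{proof}
For $s\in\{1,\frac12\}$, let $F(y)=y^{-s}$ if $y>0$ and $F(0)=0$. The $q_j$
commute, and $w_I=m_I$ on the range of $q_1$. Thus
$\|w_I^{-s/2}q_1\Psi\|^2=\ip\Psi{q_1F(m_I)\Psi}$. By symmetry, we may replace
$q_1$ in the last expression by its average $m_I$.
\end{proof}

\subsection{Estimate for $D$}
The goal of this section is the following bound.

\begin{prop}[Evolution of $D$]\label{prop:main}
Under the hypotheses of Theorem~\ref{thm:H2}, let $D(t)$ and $\alpha(t)$ be
defined by $\Phi_N(t)$ and $\phi(t)$. Then for all $t\in\R$,
\[
\max\{D(t)-D(0),\ \alpha(t)-\alpha(0)\}
\le C|t|\bigl(\lambda D(0)+\vep_N\bigr)e^{C\lambda|t|}.
\]
\end{prop}

From now until the end of the section, $\phi\in H^2(\R)$ and
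$\Phi\in H^1(\R^N)$. We put $K=\|\partial_1q_1\Phi\|^2$. For an orthogonal
projection $J$ on $L^2(\R)$, define
\begin{equation}\label{eq:R}
R(J)=\frac{N-1}N\ip{TJ_1\Phi}{T\Phi}-\Tr\bigl(J|\phi|^2\gamma\bigr),
\end{equation}
where the first term is omitted if $N=1$. The next lemma is our only estimate on
the interaction.

\begin{lemma}[Interaction estimate]\label{lem:key}
For every orthogonal projection $J$,
\[
|R(J)|\le3\sqrt{DK}+7\|\phi\|_\infty^2\bigl(D+N^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Write $a=\|\phi\|_\infty$ and $r=(\alpha K)^{1/4}$. For $N=1$ we have
$|R(J)|\le a^2$, so assume $N\ge2$. Let $w=w_I$ with $I=\{1,3,\dots,N\}$. This
operator acts only in $z$, and
\begin{equation}\label{eq:w}
\|w^{1/2}\Phi\|^2=\frac{1+(N-2)\alpha}{N-1}\le\alpha+\frac2N .
\end{equation}
For any $\Psi\in L^2(\R^N)$ and any operator $A$ on $L^2(\R)$ with $\|A\|\le1$,
we claim that
\begin{equation}\label{eq:three}
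\|TA_1p_2\Psi\|\le a\|\Psi\|,\qquad
\|TA_1q_2\Phi\|\le r,\qquad
\|w^{-1/2}TA_1q_1q_2\Phi\|\le r .
\end{equation}
The first bound holds because $T$ maps $\phi(x_2)u(x_1,z)$ to $\phi(x)u(x,z)$.
The second is \eqref{eq:trace}. For the third, \eqref{eq:trace} bounds the
square of the left-hand side by
$\|w^{-1/2}q_1q_2\Phi\|\,\|w^{-1/2}q_1\partial_2q_2\Phi\|$. Both $q_2\Phi$ and
$\partial_2q_2\Phi$ are symmetric in $(x_j)_{j\in I}$, so by
Lemma~\ref{lem:count} this is at most $\|q_2\Phi\|\,\|\partial_2q_2\Phi\|=r^2$.

Insert $\id=p_2+q_2$ on both sides of the inner product in \eqref{eq:R}. With
$X(A,B)=\ip{TA_1q_2\Phi}{TB_1p_2\Phi}$, we get
\begin{equation}\label{eq:split}
\ip{TJ_1\Phi}{T\Phi}=\ip{TJ_1p_2\Phi}{Tp_2\Phi}+\ip{TJ_1q_2\Phi}{Tq_2\Phi}
+X(J,\id)+\overline{X(\id,J)} .
\end{equation}
The first term equals $\ip\Phi{(J|\phi|^2)_1p_2\Phi}$. By \eqref{eq:drop}, it
differs from $\Tr(J|\phi|^2\gamma)$ by at most $a^2\alpha$. The second term has
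modulus at most $r^2$ by \eqref{eq:three}.

For the remaining two terms, let $(A,B)$ be $(J,\id)$ or $(\id,J)$. Using
$\id=p_1+q_1$,
\begin{align*}
X(A,B)&=\ip{w^{-1/2}TA_1q_1q_2\Phi}{TB_1p_2w^{1/2}\Phi}
+\ip{T(Ap)_1q_2\Phi}{TB_1p_2q_1\Phi}\\
&\quad+\ip{TA_1p_1q_2\Phi}{TB_1p_1p_2\Phi}
\eqqcolon X_1+X_2+X_3 .
\end{align*}
By Cauchy-Schwarz, \eqref{eq:w}, and \eqref{eq:three},
\[
|X_1|+|X_2|\le2ra\,(\alpha+2/N)^{1/2}\le r^2+a^2(\alpha+2/N).
\]
To compute $X_3$, write $p_1q_2\Phi=\phi(x_1)u(x_2,z)$ and
$p_1p_2\Phi=\phi(x_1)\phi(x_2)v(z)$. Let $g=\overline{A\phi}\,(B\phi)\,\phi$.
One of $A,B$ is the identity, so $\|g\|\le a^2$. With $O=\kb{qg}\phi$,
\[
X_3=\int\overline{u(x,z)}\,g(x)v(z)\,dx\,dz=\ip\Phi{O_2p_1\Phi}.
\]
Since $\Tr(O\gamma)=\ip{q\gamma\phi}g$, \eqref{eq:D} and \eqref{eq:drop} give
$|X_3|\le a^2(D+\alpha)$.

Adding these bounds in \eqref{eq:split} and using $\alpha\le D$, we obtain
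\[
\bigl|\ip{TJ_1\Phi}{T\Phi}-\Tr(J|\phi|^2\gamma)\bigr|
\le3\sqrt{DK}+a^2(7D+4/N).
\]
As $|\Tr(J|\phi|^2\gamma)|\le a^2$, the factor $(N-1)/N$ in \eqref{eq:R} adds an
error of at most $a^2/N$.
\end{proof}

\subsection{Auxiliary control}
The case $J=\id$ of Lemma~\ref{lem:key} bounds $K$ in terms of $D$ and the
energies.

\begin{lemma}[Control of $K$]\label{lem:K}
We have
\[
K\le2(E_N^\Phi-E^\phi)+\bigl(6\|\phi''\|+3\bigr)D
+9\|\phi\|_\infty^2\bigl(D+N^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\Phi=p_1\Phi+q_1\Phi$ and integrate by parts in the cross term to get
\[
\|\partial_1\Phi\|^2=K+(1-\alpha)\|\phi'\|^2-2\Re\ip{\phi''}{q\gamma\phi}.
\]
By symmetry, $E_N^\Phi=\|\partial_1\Phi\|^2+\frac\kappa2\bigl(R(\id)
+\Tr(|\phi|^2\gamma)\bigr)$. Also $\|\phi\|_{L^4}^4=\Tr(|\phi|^2p)$. Therefore
\[
K=E_N^\Phi-E^\phi+\alpha\|\phi'\|^2+2\Re\ip{\phi''}{q\gamma\phi}
-\frac\kappa2\Bigl(R(\id)+\Tr\bigl(|\phi|^2(\gamma-p)\bigr)\Bigr).
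\]
Now \eqref{eq:D}, Lemma~\ref{lem:key}, and $\|\phi'\|^2\le\|\phi''\|$ give
\[
K\le E_N^\Phi-E^\phi+3\|\phi''\|D+\tfrac32\sqrt{DK}
+\tfrac92\|\phi\|_\infty^2\bigl(D+N^{-1}\bigr).
\]
Finally, $\frac32\sqrt{DK}\le\frac12K+\frac98D$, and $\frac12K$ is absorbed on
the left.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
We apply the two lemmas to $\Phi=\Phi_N(t)$ and $\phi=\phi(t)$. By
Lemma~\ref{lem:K}, conservation of the two energies, and \eqref{eq:unif}, we have
$K\lesssim\lambda^2D+\vep_N$. Since $\sqrt{DK}\le\lambda D+K/\lambda$ and
$\lambda\ge1$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:Rbound}
|R(J)|\lesssim G(t)\coloneqq\lambda D(t)+\vep_N
\end{equation}
for every $t$ and every orthogonal projection $J$.

Let $f$ be a normalized $H^2$ solution of \eqref{eq:lin}, and take
$J(t)=\kb{f(t)}{f(t)}$. This family is $C^1$ in operator norm, and each
$J(t)_1$ is bounded on $H^1(\R^N)$. Since $\Phi\in C(\R;H^1)\cap C^1(\R;H^{-1})$,
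we may differentiate $\ip f{\gamma f}=\ip\Phi{J_1\Phi}$ by the product rule.
By \eqref{eq:weak} and \eqref{eq:lin},
\[
\frac d{dt}\ip f{\gamma f}
=2\Im\Bigl(\hh(J_1\Phi,\Phi)-\ip{(hJ)_1\Phi}\Phi\Bigr).
\]
The terms of $\hh$ that do not involve $x_1$ are real, because $J_1$ commutes
with $\partial_j$ and $T_{ij}$ for $i,j\ge2$. The term
$\ip{\partial_1J_1\Phi}{\partial_1\Phi}$ cancels against the Laplacian in $h$.
The $N-1$ interactions involving $x_1$ are equal by symmetry. Finally,
$\ip f{pf}=|\ip f\phi|^2$ is constant. We conclude that
\begin{equation}\label{eq:deriv}
\frac d{dt}\ip f{(\gamma-p)f}=2\kappa\Im R(J).
\end{equation}

Let $t\ge0$; the case $t\le0$ is the same. We integrate \eqref{eq:deriv} over
$[0,t]$ and use \eqref{eq:Rbound}. The value $f(t)$ is an arbitrary unit vector
in $H^2$, and such vectors suffice to compute the norm of the self-adjoint
operator $\gamma(t)-p(t)$. This proves the first of the inequalities
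\begin{equation}\label{eq:int}
D(t)\le D(0)+C\int_0^tG(s)\,ds,\qquad
\alpha(t)\le\alpha(0)+C\int_0^tG(s)\,ds ,
\end{equation}
and the choice $f=\phi$ proves the second. The first says that the continuous
function $G$ satisfies $G(t)\le G(0)+C\lambda\int_0^tG$. By Gronwall's
inequality, $G(t)\le G(0)e^{C\lambda t}$. Substituting this into \eqref{eq:int}
completes the proof.\qed

\section{Proofs of Theorems~\ref{thm:H2} and~\ref{thm:L2}}\label{sec:proofs}
It remains to compare $D$ and $\alpha$ with the quantities in the theorems.
The first bound below is standard (cf.\ \cite[Lemmas 2.1 and 2.3]{KP}).

\begin{lemma}\label{lem:compare}
Let $\phi\in L^2(\R)$ and $\Phi\in L^2(\R^N)$ be normalized, with $\Phi$
symmetric. Let $\gamma^{(k)}$ be the reduced density matrices of $\Phi$, and let
$\beta=\beta_N(\Phi,\phi)$. Then
\[
\Tr\bigl|\gamma^{(k)}-p^{\otimes k}\bigr|\le2\sqrt{k\alpha},\qquad
\alpha\le\beta,\qquad D\le2\beta+N^{-1/2}.
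\]
\end{lemma}

\begin{proof}
For the first bound, we may assume $k\alpha<1$. Let $\Pi=p_1\cdots p_k$. Since
$\id-\Pi\le q_1+\dots+q_k$, we have $1-\|\Pi\Phi\|^2\le k\alpha$. The unit vector
$\Psi=\Pi\Phi/\|\Pi\Phi\|$ has marginal $p^{\otimes k}$ in the first $k$
variables. Partial traces contract the trace norm, so
\[
\Tr\bigl|\gamma^{(k)}-p^{\otimes k}\bigr|
\le\Tr\bigl|\,\kb\Phi\Phi-\kb\Psi\Psi\,\bigr|
=2\sqrt{1-|\ip\Phi\Psi|^2}\le2\sqrt{k\alpha}.
\]
The second bound holds because $\alpha=\ip\Phi{(\cN/N)\Phi}$ and $0\le\cN\le N$.

For the third, the decomposition
$\gamma-p=(q\gamma q-\alpha p)+(q\gamma p+p\gamma q)$ shows that
$D\le\alpha+\|q\gamma\phi\|$. Let $w=w_I$ with $I=\{1,\dots,N\}$. This operator
acts only in $x_2,\dots,x_N$, and $w^{1/2}\le(\cN/N)^{1/2}+N^{-1/2}$. For a unit
vector $g$ and $O=\kb\phi g$, Lemma~\ref{lem:count} gives
\[
|\ip g{q\gamma\phi}|=\bigl|\ip{w^{1/4}\Phi}{O_1w^{-1/4}q_1\Phi}\bigr|
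\le(\beta+N^{-1/2})^{1/2}\beta^{1/2}.
\]
Hence $\|q\gamma\phi\|\le\beta+N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
The bound \eqref{eq:main1} follows from Proposition~\ref{prop:main},
\eqref{eq:D}, and the inequality $1+xe^x\le e^{2x}$ for $x\ge0$. Next, let
$\beta=\beta_N(\Phi_{N,0},\phi_0)$. Proposition~\ref{prop:main} and
Lemma~\ref{lem:compare} at time zero give
\[
\alpha(t)\le\beta+C|t|\bigl(\lambda\beta+\lambda N^{-1/2}
+(E_N^\Phi-E^\phi)_+\bigr)e^{C\lambda|t|}.
\]
We absorb the factor $\lambda|t|$ multiplying $\beta$ into the exponential. The
first bound of Lemma~\ref{lem:compare} at time $t$ then gives \eqref{eq:maink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $\psi$ be the NLS solution with datum $\psi_0$. We apply
Proposition~\ref{prop:main} with $\psi$ in place of $\phi$. The frequency support
of $\psi_0$ gives $\lambda\lesssim M$. The datum is factorized, so
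$D(0)=\alpha(0)=0$ and
\[
|E_N^\Phi-E^\psi|=\frac{\|\psi_0\|_{L^4}^4}{2N}
\le\frac{\|\psi_0\|_\infty^2}{2N}\le\frac\lambda{2N}.
\]
Thus $\alpha(t)\le CM|t|e^{CM|t|}/N$, and Lemma~\ref{lem:compare} yields
\[
\Tr\bigl|\gamma_N^{(k)}(t)-(\kb{\psi(t)}{\psi(t)})^{\otimes k}\bigr|
\le C\sqrt k\,(M|t|/N)^{1/2}e^{CM|t|}.
\]
Now apply Lemma~\ref{lem:compare} to the pair $\psi(t)^{\otimes N}$ and
$\phi(t)$, for which $\alpha=\|q(\psi(t)-\phi(t))\|^2$. By \eqref{eq:stab} and
$\|\psi_0-\phi_0\|\le2\|P_{>M}\phi_0\|$,
\[
\Tr\bigl|(\kb{\psi(t)}{\psi(t)})^{\otimes k}-p(t)^{\otimes k}\bigr|
\le2\sqrt k\,\|\psi(t)-\phi(t)\|\le C\sqrt k\,\|P_{>M}\phi_0\|\,e^{C|t|}.
\]
The sum of the last two estimates is \eqref{eq:mainL2}.
\end{proof}

\end{document}
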